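\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\CAs}{$C^*$-algebras}
\newcommand{\Ped}{{\rm Ped}}
\newcommand{\Her}{{\rm Her}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\QT}{{\rm QT}}
\newcommand{\TQT}{\widetilde{\rm QT}}
\newcommand{\wtd}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}

\title{Stable Rank One and Unimodular Pairs:\\
{\large A Short Proof of Tracial Approximate Oscillation Zero}}
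\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fu proved that a separable simple $C^*$-algebra $A$ of stable rank one has
tracial approximate oscillation zero, and that its tracial sequence algebra
$l^\infty(A)/J_A$ has real rank zero. We give a short elementary proof. Both
conclusions follow from a perturbation theorem for self-adjoint elements, which
is proved directly from the density of invertible elements. No structure theory
of Cuntz semigroups and no realization of ranks is used.

The proof gives approximation in the operator norm, and it also applies to
algebras of almost stable rank one.
\end{abstract}

\section{Introduction}

Stable rank one (\cite{Rff}) and real rank zero (\cite{BP91}) both ask that
invertible elements be dense, the first in the unitization of a \CA\ and the
second in the self-adjoint part of the unitization. Among finite simple \CAs,
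the first property is common. R{\o}rdam proved it for those that are unital and
${\cal Z}$-stable (\cite{Ror04}), and Elliott-Ho-Toms proved it for simple
diagonal AH-algebras (\cite{EHT}). It does not imply the second property, as the
Jiang-Su algebra ${\cal Z}$ shows (\cite{JS99}).

The situation changes when tracially small sequences are ignored. Fu and Lin
introduced tracial approximate oscillation zero in \cite{FL}. They related it to
real rank zero of $l^\infty(A)/J_A,$ where $J_A$ is the trace-kernel ideal
defined by 2-quasitraces. For finite separable simple \CAs\ with strict
comparison, they showed that it is equivalent to stable rank one. Fu then removed
strict comparison from one direction (\cite[Theorem A]{Fu}):

\begin{theorema}
{\rm (Theorem \ref{main})}
Every separable simple \CA\ $A$ of stable rank one has tracial approximate
oscillation zero, and $l^\infty(A)/J_A$ has real rank zero.
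\end{theorema}

Vaccaro used this theorem to obtain uniform property $\Gamma$ for Villadsen
algebras of the first type and for many crossed products (\cite{Vac}). Real rank
zero of tracial ultrapowers has also been derived from other hypotheses: from a
tracial form of local homogeneity (\cite{Vac}), from complemented partitions of
unity (see \cite{ET}), and from comparison together with divisibility
(\cite{EHSSTW}).

The only earlier proof of Theorem A that we know of is Fu's. It relies on three
theorems of Antoine-Perera-Robert-Thiel (\cite{APRT}), which extend work of Thiel
(\cite{T20}): under stable rank one the Cuntz semigroup has infima, the rank map
preserves them, and all ranks are realized. These are followed by an inductive
construction of orthogonal elements, due to Lin (\cite{LinJFA}), and by a
Dini-type argument.

The purpose of this note is to replace all of these steps by the following
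statement, in which quasitraces do not appear.

\begin{theoremb}
{\rm (Theorem \ref{pert})}
Let $C$ be a \CA\ and let $r\in C_+$ be a full element such that
$\ol{rCr}$ has stable rank one. Let $t>0.$ Then every self-adjoint element of $C$
is a norm limit of self-adjoint elements $b\in C$ with the following property:
there is $\dt\in(0,t)$ such that $g(b)\lesssim r$ for every continuous function
$g\ge 0$ that vanishes outside $(t-\dt,t+\dt).$
\end{theoremb}

If the rank of $r$ is small, then $b$ has uniformly small spectral mass near $t.$
Cutting $b$ at $t$ gives both conclusions of Theorem A.

The idea behind Theorem B can be seen in $C=M_n(\C),$ with $r$ of rank one. If no
$t$-eigenvector of $b$ is orthogonal to a vector $y,$ then $t$ has multiplicity
at most one. For fixed $b,$ the set of such vectors $y$ is either empty or dense.
Moreover, the condition is unchanged when $b$ is replaced by $b\pm yy^*.$ One can
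therefore start from $b=0$ and approach any self-adjoint matrix by steps of rank
one. Stable rank one is needed only for the ``empty or dense'' alternative
(Lemma \ref{dense}).

Several ingredients have classical sources. The eigenvector condition is the
Hautus test of control theory (\cite{Hau}). Its invariance is familiar there as
invariance under feedback, and in spectral theory as the persistence of cyclic
vectors under rank-one perturbations (see \cite{ALP}). Lemma \ref{dense} is in the
spirit of Rieffel's comparison of topological and Bass stable rank (\cite{Rff}).
Self-adjoint matrix-valued functions were perturbed to have simple eigenvalues by
Choi-Elliott (\cite{CE}), and Xue used stable rank for this kind of problem
(\cite{Xue}). Bounding an error by the rank of one small full element is a device
that also appears in \cite{Vac} and in Thiel's approximation of ranks on traces
(\cite{T26}).

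Section 2 fixes the definitions and lists the standard facts that we quote.
Section 3 proves Theorem B, and Section 4 deduces Theorem A. Section 5 records
what the same argument gives beyond Theorem A.

\section{Preliminaries}

\begin{nota}
For a \CA\ $C,$ we write $\wtd C=C+\C 1$ for the algebra obtained by adjoining a
new unit, even if $C$ is unital. If $B\subset C$ is a $C^*$-subalgebra, then
$\wtd B=B+\C1\subset\wtd C.$ The algebra $C$ has \emph{stable rank one} if the
group $\GL(\wtd C)$ of invertible elements is dense in $\wtd C.$ It has
\emph{real rank zero} if the invertible self-adjoint elements are dense in
$\wtd C_{sa}.$

For $a\in C_+,$ put $\Her(a)=\ol{aCa}.$ We call $a$ \emph{full} if it generates $C$
as a closed ideal. The Pedersen ideal $\Ped(C)$ is the smallest dense ideal of
$C.$ We write $\K$ for the compact operators on $l^2,$ and identify $C$ with
$C\otimes e_{1,1}\subset C\otimes\K.$ For $\ep>0,$ the continuous function
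$f_\ep:\R\to[0,1]$ equals $0$ on $(-\infty,\ep],$ equals $1$ on $[2\ep,\infty),$
and is linear in between.

For $a,b\in C_+,$ Cuntz subequivalence $a\lesssim b$ means that $x_k^*bx_k\to a$
for some sequence $\{x_k\}$ in $C,$ and $a\sim b$ means that
$a\lesssim b\lesssim a.$ Recall that $x^*x\sim xx^*,$ and that $a\lesssim b$
whenever $a\le b$ or $a\in\Her(b)$ (see \cite[Section 2]{Ror92}).
\end{nota}

\begin{df}
(\cite{BH}, \cite[Section 4]{ERS})
Let $A$ be a \CA. A \emph{densely defined 2-quasitrace} of $A$ is a lower
semicontinuous map $\tau:(A\otimes\K)_+\to[0,\infty]$ that is finite on
$\Ped(A\otimes\K)_+,$ is additive on commuting elements, and satisfies
$\tau(x^*x)=\tau(xx^*).$ These maps form a cone $\TQT(A),$ with the topology of
pointwise convergence on $\Ped(A\otimes\K)_+.$ Let $\QT(A)$ consist of those
$\tau$ whose restriction to $A$ has norm one, and let $S_A$ be the closure of
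$\QT(A)$ in $\TQT(A).$

Put $d_\tau(a)=\lim_n\tau(f_{1/n}(a))$ for $a\in(A\otimes\K)_+.$ The function
$d_\tau$ is monotone for $\lesssim,$ subadditive, and additive on orthogonal
elements. Also,
\begin{equation}\label{taud}
\tau(a)\le\|a\|\,d_\tau(a).
\end{equation}
\end{df}

\begin{df}\label{defosc}
(\cite{FL}, \cite[Section 3]{Fu})
Suppose that $\QT(A)\neq\emptyset.$ For $x\in A\otimes\K$ and
$c\in\Ped(A\otimes\K)_+,$ put
$$
\|x\|_2=\sup_{\tau\in S_A}\tau(x^*x)^{1/2},\qquad
\omega(c)=\lim_{n\to\infty}\sup_{\tau\in S_A}
\bigl(d_\tau(c)-\tau(f_{1/n}(c))\bigr).
$$
The \emph{trace-kernel ideal} $J_A$ is the closed ideal of $l^\infty(A)$ formed by
the sequences $\{x_n\}$ with $\|x_n\|_2\to0.$ Statements about $J_A$ always
presuppose that $\QT(A)\neq\emptyset.$

An algebraically simple \CA\ $A$ with $\QT(A)\ne\emptyset$ has \emph{tracial
approximate oscillation zero} if, for all $a\in\Ped(A\otimes\K)_+$ and $\ep>0,$
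there is $c\in\Her(a)_+$ with
$$
\|c\|\le\|a\|,\qquad \|a-c\|_2<\ep,\qquad \omega(c)<\ep.
$$
The same term is applied to any \CA\ that is stably isomorphic to such an algebra.
\end{df}

We quote the following standard facts. The last two serve only to put a general
simple \CA\ into the setting of Definition \ref{defosc}.

\begin{prop}\label{facts}
Let $A$ be a simple \CA.

{\rm (i)} {\rm (\cite[Theorem 3.6]{Rff}, \cite[Section 3.1]{Linbk})}
If $A$ has stable rank one, then so does every hereditary $C^*$-subalgebra of
$A\otimes\K.$

{\rm (ii)} {\rm (Glimm's lemma, see \cite[Proposition 3.10]{RR})}
If $A$ is not elementary, then for every $n$ it contains $n$ nonzero positive
elements that are mutually orthogonal and Cuntz equivalent.

{\rm (iii)} {\rm (\cite{Br77}, \cite[Theorem 2.1, Corollary 2.2]{Tik})}
Let $A$ be separable, let $0\neq e\in\Ped(A)_+,$ and put $A_0=\Her(e).$ Then $A_0$
is algebraically simple and $A_0\otimes\K\cong A\otimes\K.$ Every nonzero
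$\tau\in\TQT(A)$ is bounded and nonzero on $A_0.$

{\rm (iv)} {\rm (\cite{BC}, \cite{BH})}
If $A\otimes\K$ has no infinite projection, in particular if $A$ has stable rank
one, then $\TQT(A)\neq\{0\}.$
\end{prop}

\begin{lem}\label{bound}
Suppose that $\QT(A)\neq\emptyset.$ Then $d_\tau(a)\le1$ for all $a\in A_+$ and
$\tau\in S_A.$ Moreover, $\sup_{\tau\in S_A}d_\tau(a)<\infty$ for all
$a\in\Ped(A\otimes\K)_+.$
\end{lem}

\begin{proof}
For $a\in A_+,$ the inequality $\tau(f_{1/n}(a))\le1$ passes from $\QT(A)$ to its
closure. This gives the first claim. Since $d_\tau$ is monotone and subadditive,
the elements $x\in A\otimes\K$ with $\sup_{\tau\in S_A}d_\tau(x^*x)<\infty$ form a
two-sided ideal. This ideal contains $A,$ so it is dense, and hence it contains
$\Ped(A\otimes\K).$
\end{proof}

\section{Unimodular Pairs}

Throughout this section, $C$ is a \CA, $t>0,$ and $r\in C_+$ is full. We put
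$B=\Her(r)$ and $L=\ol{Cr},$ and we assume that
\begin{equation}\label{hyp}
B\subset\ol{\GL(\wtd B)}.
\end{equation}
This holds if $B$ has stable rank one. Note that $L$ is a left ideal of $\wtd C,$
that $L\wtd B\subset L,$ and that $L^*L\subset B.$

\begin{df}
A pair $(h,y)$ of elements of $\wtd C$ is \emph{unimodular} if
$h\wtd C+y\wtd C=\wtd C,$ that is, if $h\alpha+y\beta=1$ for some
$\alpha,\beta\in\wtd C.$ Define
$$
G(r,t)=\{b\in C_{sa}: (b-t,\,y)\mbox{ is unimodular for some }y\in L\}.
$$
\end{df}

\begin{lem}\label{dense}
Let $h\in\wtd C.$ If $(h,y)$ is unimodular for one $y\in L,$ then $(h,z)$ is
unimodular for all $z$ in a dense subset of $L.$
\end{lem}

\begin{proof}
Write $h\alpha+y\beta=1.$ Let $x\in L$ and $\ep>0.$ Then
$x=h\alpha x+y\beta x.$ We have $yr^{1/n}\to y$ and $r^{1/n}\beta x\in B$ for all
$n.$ So by \eqref{hyp} there is $s\in\GL(\wtd B)$ with $\|ys-y\beta x\|<\ep.$ Put
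$$
z=h\alpha x+ys\in L.
$$
Then $\|z-x\|<\ep.$ The right ideal $h\wtd C+z\wtd C$ contains $h$ and
$y=(z-h\alpha x)s^{-1},$ so it contains $1.$
\end{proof}

\begin{prop}\label{generic}
The set $G(r,t)$ is dense in $C_{sa}.$
\end{prop}

\begin{proof}
Write $G=G(r,t).$ The pair $(-t,0)$ is unimodular, so $0\in G.$

Let $b\in G$ and $x\in L.$ By Lemma \ref{dense}, there are $z\in L$ arbitrarily
close to $x$ such that $(b-t,\,z)$ is unimodular. The pair $(b\pm zz^*-t,\,z)$
generates the same right ideal, so $b\pm zz^*\in G.$ Hence $b\pm xx^*\in\ol G.$
Taking limits in $b,$ we get
$$
\ol G\pm xx^*\subset\ol G\quad\mbox{for all }x\in L.
$$
Therefore $\ol G$ contains every finite sum $\sum_i\pm x_ix_i^*$ with $x_i\in L.$

These sums are dense in $C_{sa}.$ Indeed, since $r$ is full, every $a\in C_{sa}$
is a limit of sums $\sum_i v_iw_i^*$ with $v_i,w_i\in Cr.$ Take real parts and use
$$
2(vw^*+wv^*)=(v+w)(v+w)^*-(v-w)(v-w)^*. \qedhere
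$$
\end{proof}

\begin{thm}\label{pert}
{\rm (Theorem B)}
For every $b$ in the dense subset $G(r,t)$ of $C_{sa},$ there is $\dt\in(0,t)$
such that $g(b)\lesssim r$ for every continuous $g:\R\to[0,\infty)$ that vanishes
outside $(t-\dt,t+\dt).$
\end{thm}

\begin{proof}
Put $h=b-t,$ and write $h\alpha+y\beta=1$ with $y\in L.$ Then
$$
1=(h\alpha+y\beta)(h\alpha+y\beta)^*\le2\|\alpha\|^2h^2+2\|\beta\|^2yy^*.
$$
So $2\dt^2\le h^2+yy^*$ for some $\dt\in(0,t).$ Let $g$ be as in the statement, and
put $k=g(b)\in C_+.$ Functional calculus gives $k^{1/2}h^2k^{1/2}\le\dt^2k.$ Hence
$$
\dt^2k\le k^{1/2}yy^*k^{1/2}\sim y^*ky\in\Her(r),
$$
and so $k\lesssim r.$
\end{proof}

\section{Stable Rank One Implies Tracial Approximate Oscillation Zero}

In Lemma \ref{small} and Theorems \ref{osc} and \ref{rr0}, $A$ is a simple \CA\ of
stable rank one with $\QT(A)\neq\emptyset.$

\begin{lem}\label{small}
Let $C=A,$ or let $C=\Her(a_0)$ with $0\neq a_0\in\Ped(A\otimes\K)_+.$ Let
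$a\in C_{sa}$ and $t,\eta>0.$ Then there are $b\in C_{sa}$ and $\dt\in(0,t)$ such
that $\|a-b\|<\eta$ and
$$
\tau(g(b))\le\eta
$$
for all $\tau\in S_A$ and all continuous $g:\R\to[0,1]$ that vanish outside
$(t-\dt,t+\dt).$
\end{lem}

\begin{proof}
The algebra $C$ is simple. If it is elementary, choose $b$ near $a$ with finite
spectrum not containing $t.$ Then $g(b)=0$ once $\dt$ is small.

Otherwise, by Lemma \ref{bound} there is $M<\infty$ with $d_\tau(c)\le M$ for all
$c\in C_+$ and $\tau\in S_A.$ Fix $n>M/\eta,$ and let $r$ be one of $n$ nonzero,
mutually orthogonal, Cuntz equivalent elements of $C_+$
(Proposition \ref{facts} (ii)). Then $d_\tau(r)\le M/n<\eta$ for all
$\tau\in S_A.$ The element $r$ is full in $C,$ and it satisfies \eqref{hyp} by
Proposition \ref{facts} (i). Theorem \ref{pert} gives $b$ and $\dt$ with
$\|a-b\|<\eta$ and $g(b)\lesssim r.$ By \eqref{taud},
$\tau(g(b))\le d_\tau(r)<\eta.$
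\end{proof}

\begin{thm}\label{osc}
Let $a\in\Ped(A\otimes\K)_+$ and $\ep>0.$ Then there is $c\in\Her(a)_+$ such that
$\|c\|\le\|a\|,$ $\|a-c\|<\ep,$ $\|a-c\|_2<\ep$ and $\omega(c)<\ep.$
\end{thm}

\begin{proof}
We may assume that $a\neq0.$ Let $\eta>0.$ Apply Lemma \ref{small} with
$C=\Her(a)$ and $t=\eta$ to obtain $b$ and $\dt.$ Put $h=b-\eta$ and
$c=h_+\in\Her(a)_+.$

Since $\|a-b\|<\eta,$ we have $0\le a-h\le2\eta.$ Thus $-2\eta\le h\le\|a\|,$ which
gives $\|c\|\le\|a\|$ and $0\le h_-\le2\eta.$ From $a-c=(a-h)-h_-$ we get
$\|a-c\|\le2\eta.$ As $(a-c)^2\in\Her(a),$ \eqref{taud} gives
$$
\|a-c\|_2^2\le4\eta^2\sup_{\tau\in S_A}d_\tau(a).
$$
The supremum is finite by Lemma \ref{bound}.

Let $m\ge n\ge2/\dt.$ The function $g(s)=f_{1/m}(s-\eta)-f_{1/n}(s-\eta)$ takes
values in $[0,1]$ and vanishes outside $(\eta,\eta+\dt).$ So for all $\tau\in S_A,$
\begin{equation}\label{oscest}
\tau(f_{1/m}(c))-\tau(f_{1/n}(c))=\tau(g(b))\le\eta.
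\end{equation}
Letting $m\to\infty$ gives $d_\tau(c)-\tau(f_{1/n}(c))\le\eta.$ Hence
$\omega(c)\le\eta.$ It remains to take $\eta$ small enough.
\end{proof}

\begin{thm}\label{rr0}
The algebra $Q=l^\infty(A)/J_A$ has real rank zero.
\end{thm}

\begin{proof}
Let $\pi:l^\infty(A)+\C1\to\wtd Q$ be the unital quotient map. We must approximate
a given $x\in\wtd Q_{sa}$ by invertible self-adjoint elements. After a small scalar
perturbation and possibly a change of sign, we may assume that
$x=\pi(\{a_n\})-t,$ with $a_n\in A_{sa}$ and $t>0.$

Apply Lemma \ref{small} to $a_n,$ with $C=A$ and $\eta=1/n,$ to obtain $b_n$ and
$\dt_n\in(0,t).$ Since $\|a_n-b_n\|_2\le\|a_n-b_n\|\to0,$ we have
$x=\pi(\{b_n-t\}).$ Let $\varphi_n$ be the continuous function that equals $0$ on
$(-\infty,t-\dt_n],$ equals $1$ on $[t+\dt_n,\infty),$ and is linear in between.
Put $e_n=\varphi_n(b_n)\in A.$ The function $(\varphi_n-\varphi_n^2)^2$ takes
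values in $[0,1]$ and vanishes outside $(t-\dt_n,t+\dt_n).$ Hence
$\|e_n-e_n^2\|_2^2\le1/n,$ and $p=\pi(\{e_n\})$ is a projection that commutes with
$x.$

Let $u=2p-1,$ a self-adjoint unitary. Since $(2\varphi_n(s)-1)(s-t)\ge0$ for all
$s\in\R,$ we have $ux\ge0.$ So for every $\ep>0,$ the self-adjoint element
$x+\ep u=u(ux+\ep)$ is invertible, and its distance from $x$ is $\ep.$
\end{proof}

\begin{thm}\label{main}
{\rm (Theorem A)}
Every separable simple \CA\ $A$ of stable rank one has tracial approximate
oscillation zero, and $l^\infty(A)/J_A$ has real rank zero.
\end{thm}

\begin{proof}
By Proposition \ref{facts} (i), (iii) and (iv), $A$ is stably isomorphic to an
algebraically simple \CA\ $A_0$ of stable rank one with $\QT(A_0)\neq\emptyset.$
Theorem \ref{osc}, applied to $A_0,$ gives the first assertion. Theorem \ref{rr0},
applied to $A,$ gives the second.
\end{proof}

\section{Applications}

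Following Robert (\cite{Rob}), we say that $A$ has \emph{almost stable rank one}
if $B\subset\ol{\GL(\wtd B)}$ for every hereditary $C^*$-subalgebra $B$ of $A.$
This weaker hypothesis is enough, and the oscillation can be removed entirely.

\begin{thm}\label{almost}
Let $A$ be a simple \CA\ of almost stable rank one with $\QT(A)\neq\emptyset.$
Then the conclusions of Theorems \ref{osc} and \ref{rr0} hold. Moreover, the
element $c$ in Theorem \ref{osc} can be chosen with $\omega(c)=0.$
\end{thm}

\begin{proof}
In the proofs of these theorems, stable rank one was used only to verify
\eqref{hyp} for the element $r$ in Lemma \ref{small}. Since $A\otimes\K$ is simple,
there is a nonzero $w\in r(A\otimes\K)A.$ Then $ww^*\in\Her(r)$ and $w^*w\in A,$
and polar decomposition gives $\Her(ww^*)\cong\Her(w^*w).$ So $ww^*$ satisfies
\eqref{hyp}, and it can be used in place of $r.$

For the last assertion, let $C=\Her(a)\neq\{0\}.$ If $C$ is elementary, then
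$g(b)=0$ in \eqref{oscest}, so $\omega(c)=0.$ Otherwise, choose nonzero
$r_j\in C_+$ that satisfy \eqref{hyp} and $d_\tau(r_j)\le1/j$ for all
$\tau\in S_A.$ The dense sets $G(r_j,\eta)$ are open in $C_{sa},$ because
$(b-\eta)\alpha+y\beta$ stays invertible under small changes of $b.$ By Baire's
theorem, there is $b\in\bigcap_jG(r_j,\eta)$ with $\|a-b\|<\eta.$ Use this $b$ in
the proof of Theorem \ref{osc}. By Theorem \ref{pert}, for each $j$ the left side
of \eqref{oscest} is at most $1/j$ for all $\tau\in S_A$ and all large $m\ge n.$
Hence $\omega(c)=0.$
\end{proof}

The next statement was proved in \cite[Theorem 1.1]{FL} under the additional
assumption that the rank map is surjective. When comparison is by traces, see also
\cite{T26} and \cite{LinJFA}.

\begin{cor}
Let $A$ be a separable simple non-elementary \CA\ with $\TQT(A)\neq\{0\}$ and
strict comparison. If $A$ has almost stable rank one, then it has stable rank one.
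\end{cor}

\begin{proof}
The hereditary subalgebra $A_0$ of Proposition \ref{facts} (iii) has almost stable
rank one, and $\QT(A_0)\neq\emptyset.$ By Theorem \ref{almost}, $A$ has tracial
approximate oscillation zero. Under the present hypotheses, this is equivalent to
stable rank one by \cite[Theorem 1.1]{FL}.
\end{proof}

\end{document}
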